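\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\barS}{\bar S}
\newcommand{\barQ}{\bar Q}
\newcommand{\RR}{\textsc{RoundRobin}}
\newcommand{\Alg}{\textsc{GridGather}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\emparagraph}[1]{\medskip\noindent\emph{#1}}

\title{Optimal Information Gathering in Ad-Hoc\\ Radio Tree Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the information gathering problem, each of the $n$ nodes of a radio network starts with a \emph{rumor}, and all rumors must be brought to one target node. We consider networks that are trees of unknown shape, with edges pointing to the target. A message carries at most one rumor, collisions cannot be detected, and transmissions are not acknowledged.

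We give an explicit deterministic protocol that runs in time $O(n)$. This is optimal. It improves the $O(n\log\log n)$ bound of Chrobak and Costello, who obtained linear time only with acknowledgments. We also determine the optimal time when the node labels come from a range of any size $N\ge n$. Up to a constant factor, it is the minimum length of a strong $(n-1)$-selector on $N$ labels, so no tree is asymptotically harder than the star.
\end{abstract}

\section{Introduction}

This paper is about \emph{information gathering}, the all-to-one communication task in ad-hoc radio networks. Every node begins with its own \emph{rumor}, and a target node has to collect all of them. Communication proceeds in synchronous steps. A node hears a message only if exactly one of its in-neighbors transmits. Simultaneous transmissions \emph{collide}, and nobody is told that this has happened. Rumors cannot be aggregated: a message has room for one rumor and a logarithmic number of control bits.

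We consider networks that are trees directed towards the target. The nodes have distinct labels $0,1,\dots,n-1$, but they do not know the tree. Information flows in one direction only, so a node never learns anything about its parent or its siblings, or about which of its messages got through.

\paragraph{Our results.}
Our main result, Theorem~\ref{thm:main}, is a deterministic protocol that completes gathering in time $O(n)$. The target receives at most one rumor per step, so this bound is optimal. To our knowledge, the best previous bound was $O(n\log\log n)$, due to Chrobak and Costello~\cite{CC}. They also achieved $O(n)$ in a stronger model, in which each successful transmission is acknowledged. Our result shows that acknowledgments are not needed. The protocol is explicit, its local computations take polynomial time, and it never splits or combines rumors.

We then allow labels from $\{0,1,\dots,N-1\}$ for an arbitrary $N\ge n$. Theorem~\ref{thm:large} shows that the optimal time is always within a constant factor of the minimum length of a strong $(n-1)$-selector. In particular, it is $\Theta(\min\{N,n^2\})$ whenever $N$ is polynomial in $n$.

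\paragraph{Related work.}
Gathering in trees was first studied by Chrobak, Costello, G\k{a}sieniec and Kowalski~\cite{CCGK}. They gave an $O(n)$-time protocol with aggregation and an $O(n\log n)$-time protocol without it. For large labels, the latter takes time $O(n^2\log n\log N)$. We use several ideas from~\cite{CCGK,CC}: a round robin indexed by rumors, bottom-up preprocessing, the division into light and heavy nodes, and pipelining along paths by parity. Section~\ref{sec:light} is a variant of their methods. The new part is the treatment of heavy nodes in Section~\ref{sec:main}.

For arbitrary directed graphs, gathering with aggregation can be done in time $\tilde O(n^{3/2})$~\cite{CCG}. Without aggregation it may require time $\Omega(n^2)$, even if the graph is known; see~\cite{GP,CCG}. For the all-to-all version, called \emph{gossiping}, the best bound with aggregation is $\tilde O(n^{4/3})$~\cite{GRX}. Wu and Chrobak~\cite{WC} recently improved it for sparse graphs. Their protocol applies a selector to the labels of rumors, as we do in Section~\ref{sec:large}.

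\paragraph{Connections to other problems.}
Each node of a tree, together with its children, forms a multiple-access channel without feedback. Massey and Mathys~\cite{MM} showed that such a channel supports constant throughput if fixed transmission patterns are combined with erasure codes. Erasure codes cannot be applied to indivisible rumors, but we use this idea to communicate \emph{labels}. Our transmission patterns are the superimposed codes of Kautz and Singleton~\cite{KS}, whose construction was used for radio scheduling by Chlamtac and Farag\'o~\cite{CF}. The proofs of Lemmas~\ref{lem:tags} and~\ref{lem:pass} are busy-period arguments of the kind used in network calculus~\cite{Cruz}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the model and collects the elementary tools that we need. We write $[a]=\{0,1,\dots,a-1\}$.

\paragraph{Radio networks with tree topology.}
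The network is a tree $\calT$ with $n$ nodes and root $r$. The nodes have distinct labels from $[N]$, and we identify each node with its label. Until Section~\ref{sec:large} we have $N=n$. Let $\calT_v$ be the subtree formed by $v$ and its descendants. We call $s_v=|\calT_v|$ the \emph{size} of $v$.

\paragraph{Information gathering protocols.}
The model is that of~\cite{CCGK,CC}. In each step a node either listens or transmits one message. A node receives a message if and only if it listens and exactly one of its children transmits. There is no other feedback. The action of a node may depend on $n$, $N$, its label, the time, and the messages it has received. In our protocols a node listens unless it is told to transmit.

The rumor of node $x$ is denoted $\rho_x$. A node \emph{holds} its own rumor and all rumors it has ever received. A message consists of at most one rumor held by the sender, together with $O(\log N)$ control bits. A protocol runs in time $T$ if, for all trees and labelings, $r$ holds all rumors after $T$ steps. We say that $v\ne r$ is \emph{done} if its parent holds all rumors from $\calT_v$.

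For $x\in\calT_v$, the \emph{tag} of $x$ at $v$ is the pair $(x,\dist(x,v)\bmod 2)$. We always send $\rho_x$ together with the tag of $x$. Whenever a tag crosses an edge, the receiver flips its second component. Thus a node knows the tags of all rumors it holds.

A protocol for $N$-node trees also works for any smaller tree with labels from $[N]$. To see this, put the unused labels on a path above $r$. This does not affect the original nodes, and all their rumors must pass through $r$. We refer to this as \emph{padding}.

Procedure $\RR$ takes $n$ steps and is run by some set of \emph{active} nodes. In step $x$, every active node that holds $\rho_x$ transmits it. Siblings never hold the same rumor, and a parent that transmits in step $x$ holds $\rho_x$ already. So afterwards the parent of each active node $v$ holds every rumor that $v$ held at the start.

\paragraph{Strong selectors.}
A sequence $S_1,\dots,S_\ell$ of subsets of $[N]$ is a \emph{strong $g$-selector} if for all $A\subseteq[N]$ with $|A|\le g$ and all $a\in A$ there is an $i$ with $S_i\cap A=\{a\}$. A set of nodes \emph{runs} the selector if each of them transmits in step $i$ exactly when its label is in $S_i$. If at most $g$ of the nodes among $p$ and its children take part, then $p$ hears each participating child.

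\begin{lemma}[Kautz and Singleton~\cite{KS}]\label{lem:KS}
Let $q\ge2$ be a power of $2$ and let $D\ge1$ be an integer. There are sets $C_y\subseteq[q^2]$, for $y\in[q^D]$, such that each $C_y$ has at least $q-(D-1)g$ elements outside the union of any $g$ other sets. Each set has exactly $q$ elements.
\end{lemma}

\begin{proof}
Identify $[q^2]$ with $\mathbb F_q^2$ and take the graphs of the polynomials of degree less than $D$. Two such graphs share at most $D-1$ points.
\end{proof}

If $q^D\ge N$ and $q>(D-1)g$, then the sets $S_i=\{y\in[N]: i\in C_y\}$ form a strong $g$-selector of length $q^2$.

\paragraph{Pipelining.}
The following standard fact will be used three times.

\begin{lemma}\label{lem:pipe}
Let $H$ be a connected subtree of $\calT$ with topmost node $v$. Consider a sequence of rounds with the following property. If $u\in H\setminus\{v\}$ starts a round holding a rumor that it has not sent in earlier rounds, then it sends one such rumor, and its parent receives it. After $2s_v$ rounds, $v$ holds every rumor initially held in $H$.
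\end{lemma}

\begin{proof}
Let $h_u$ be the height of $u$ in $H$. Call $u$ \emph{finished} if it has sent all rumors initially held in $H\cap\calT_u$. We show by induction on $t$ that after $t$ rounds each $u\in H\setminus\{v\}$ is finished or has sent at least $t-h_u$ rumors.

This is clear for $t=0$, and the inductive step is clear if $u$ sends in round $t$. Otherwise $u$ has sent everything it held after round $t-1$. If all its children in $H$ were finished at that time, then so is $u$. If not, one of them had sent at least $(t-1)-(h_u-1)=t-h_u$ rumors, and $u$ has sent all of these.

For $t=2s_v$ we have $t-h_u>s_v$, which exceeds the number of rumors that $u$ can hold. So all children of $v$ in $H$ are finished.
\end{proof}

\section{A Simple Protocol for Small Subtrees}\label{sec:light}

By padding, which increases $n$ by at most a constant factor, we may assume that
\[
n=k^8,\qquad\text{where $k\ge2$ is a power of $2$.}
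\]
Put $M=k^2=n^{1/4}$. A node is \emph{heavy} if $s_v\ge n/M=k^6$, and \emph{light} otherwise. In this section we deal with the light nodes in time $O(n)$. Let $\barS$ be the strong $k$-selector of length $64k^2$ given by Lemma~\ref{lem:KS} with $q=8k$ and $D=8$.

\emph{Class} $j$ consists of the nodes with $2^j\le s_v<2^{j+1}$. \emph{Layer} $h$ consists of the nodes with $k^h\le s_v<k^{h+1}$, so it is a union of classes. A node has fewer than $k$ children in its own layer. It has at most one child in its own class, and such a child is its unique largest child. Hence class $j$ is a union of disjoint paths, each with at most $2^j$ nodes.

Define a bit $b_v$ as follows. If $v$ is a leaf then $b_v=0$. Otherwise $b_v=1-b_u$, where $u$ is a child of largest size, with ties broken by label. The \emph{report} of $v$ is the triple $(v,s_v,b_v)$.

\begin{lemma}\label{lem:pre}
In time $O(n)$, every node can learn its own report and those of its children.
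\end{lemma}

\begin{proof}
First the nodes transmit their labels one at a time, so that each node learns who its children are. A node is \emph{ready} once it has the reports of all its children, and it can then compute its own. Nodes that are not ready only listen.

We process the classes in increasing order. For class $j$ we do the following.
\begin{enumerate}
\item[(i)] During $2^j$ steps, each node of class $j$ transmits its report once, in the first of these steps at whose start it is ready.
\item[(ii)] The nodes of class $j$ run $\barS$, transmitting their reports.
\item[(iii)] If $j$ is the last class of its layer, the nodes of this layer transmit their reports one at a time, in order of labels.
\end{enumerate}

Suppose that, when class $j$ begins, each of its nodes has the reports of all its children in lower classes. Then the bottom node of each path of class $j$ is ready. In (i) readiness advances by one node per step along the path, without collisions, so all of class $j$ becomes ready. A parent in a higher class of the same layer hears the reports in (ii), since it has fewer than $k$ children in class $j$. A parent in a higher layer hears them in (iii), at the end of the current layer. So the supposition holds for all classes, by induction.

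Parts (i) take $O(n)$ steps in total and parts (ii) take $O(k^2\log n)$ steps. Part (iii) is executed once for each of the $O(1)$ layers.
\end{proof}

After this preprocessing we execute stages $h=0,1,\dots,5$. The active nodes in stage $h$ are those of layer $h$, other than the root. The stage begins with $2\min\{k^{h+1},n\}$ rounds. In each round, every active node that holds a rumor not yet sent in this stage picks one and transmits it according to $\barS$. The stage ends with $\RR$.

\begin{lemma}\label{lem:light}
After stage $h$, all non-root nodes in layers $0,\dots,h$ are done.
\end{lemma}

\begin{proof}
We use induction on $h$. Let $v$ be active in stage $h$, and let $H$ be the set of nodes of $\calT_v$ in layer $h$. This set is connected, and by induction it holds all rumors from $\calT_v$ when the stage begins. A node of $H$ and its active children are at most $k$ nodes, so in each round all rumors sent along edges of $H$ are received. By Lemma~\ref{lem:pipe}, $v$ collects all rumors from $\calT_v$. Then $\RR$ delivers them to its parent.
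\end{proof}

The six stages take $O(k^6\cdot k^2+n)=O(n)$ steps, and afterwards all light nodes are done. For use in Section~\ref{sec:large}, note that the assumption $n=k^8$ was needed only to bound the running time.

\section{A Protocol with Running Time $O(n)$}\label{sec:main}

We now come to the main result.

\begin{theorem}\label{thm:main}
There is a deterministic protocol that gathers all rumors in any $n$-node tree in time $O(n)$, without rumor aggregation, collision detection or acknowledgments.
\end{theorem}

Our protocol, called Algorithm~\Alg, starts from the following observation. The subtrees of siblings are disjoint. So a node that knows the labels in its subtree can use the $\RR$ steps of these labels to send \emph{any} rumors, with no risk of a collision. This gives $v$ exactly $s_v$ safe steps per cycle, as many as it needs.

The difficulty is timing. The safe steps may be bunched together, and rumors delayed by a long path may arrive just after them. We therefore arrange the labels in a square grid and list them both by rows and by columns. No small set of labels can be concentrated in both orders. We will show that each such double listing multiplies our bound on the backlog of $v$ by $2\sqrt{s_v/n}$. After a constant number of repetitions, the backlog is small enough to be cleared by a slower method.

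The algorithm has four epochs, each lasting $O(n)$ steps. Epoch~1 handles the light nodes. In Epoch~2 each heavy node learns the labels in its subtree. Epoch~3 moves most of the rumors, and Epoch~4 clears the backlog. We describe and analyze them in turn.

\subsection{Epoch 1: Light Nodes and Paths}

The epoch starts with the protocol from Section~\ref{sec:light}. After that only heavy nodes transmit.

A heavy node is a \emph{link} if it has exactly one heavy child, and a \emph{hub} otherwise. By Lemma~\ref{lem:pre}, each heavy node knows which of the two it is. For a heavy node $v$, let $P_v$ be the path of heavy nodes that descends from $v$ to the first hub. If $v$ is a hub then $P_v=\{v\}$. Let $d_v$ be the number of nodes of $P_v$. The heavy children of the hub in $P_v$ are the \emph{feeders} of $v$, and we denote their set by $F_v$. Define recursively
\[
J_v=\{v\}\cup\bigcup_{u\in F_v}J_u .
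\]
The paths $P_u$, for $u\in J_v$, partition the heavy nodes of $\calT_v$. The feeder relation makes $J_v$ a tree in which each internal node has at least two children. Its leaves have disjoint subtrees in $\calT_v$, each of size at least $n/M$. Therefore
\begin{equation}\label{eq:J}
\sum_{u\in J_v}d_u\le s_v
\qquad\text{and}\qquad
|J_v|\le \frac{2Ms_v}{n}.
\end{equation}

A \emph{relay pair} consists of two steps, numbered $0$ and $1$, in which a heavy node $v$ may transmit only in step $b_v$. To \emph{relay} a message is to send it in this way. If the parent $p$ of $v$ is a link, then $v$ is its largest child, so $b_p\ne b_v$. Also, no sibling of $v$ transmits. Thus \emph{a message relayed to a link is always received}.

Epoch~1 ends with $2n$ relay pairs. In each of them, every heavy node relays a rumor that it has not sent in the earlier pairs, if it holds one. All light nodes are done, so Lemma~\ref{lem:pipe} with $H=P_v$ gives the following property.
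\begin{description}
\item[(P)] After Epoch~1, each heavy node $v$ holds all rumors from $\calT_v$, except possibly those from the subtrees $\calT_u$ with $u\in F_v$.
\end{description}

\subsection{Epoch 2: Learning the Labels}

No rumors are sent in this epoch. Its purpose is to give each heavy node $v$ the tags of all nodes in $\calT_v$. Tags are control information, so we may protect them with an erasure code.

Let $q=32M$, and take the sets $C_y$ from Lemma~\ref{lem:KS} with $D=5$. Time is divided into \emph{frames} $1,2,\dots$, each made of $q^2$ \emph{slots} indexed by $[q^2]$. A slot consists of one \emph{coded step} followed by a relay pair.

\emparagraph{Coded steps.}
Give each heavy node $v$ the \emph{identities} $Mv+i$ for $i\in[a_v]$, where $a_v=\lceil Ms_v/n\rceil$. Then $a_v\le M$ and $a_v\le 2Ms_v/n$. All identities are distinct and lie in $[M^5]\subseteq[q^5]$. Represent the $2n$ possible tags by nonzero elements of the field $\mathbb F_{4n}$, and fix $q$ distinct points of this field.

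At the start of a frame, $v$ selects $a_vq/2$ tags that it knows and has not selected before, or all such tags if there are fewer. We say that $v$ \emph{encodes} these tags in this frame. It pads the list with zeros and assigns $q/2$ entries to each of its identities $y$. These entries are the coefficients of a polynomial $\pi_y$ of degree less than $q/2$. In the coded step of the $i$th slot of $C_y$, node $v$ transmits $y$, $i$, and the value of $\pi_y$ at the $i$th point. This takes $O(\log n)$ bits. If two identities of $v$ claim the same slot, $v$ stays silent in it.

A heavy node $p$ has at most $M$ identities, and its heavy children have at most $2M$ in total. So for each identity $y$ of a child, at least $q-4\cdot3M\ge q/2$ slots of $C_y$ are claimed by none of the other identities of these nodes. In those slots $p$ receives values of $\pi_y$, and it recovers $\pi_y$ by interpolation. Hence at the end of a frame $p$ decodes all tags that its children encoded in it. There are at most $Mq\le q^2$ of them.

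\emparagraph{Relay pairs.}
A hub relays the tags decoded in one frame during the next frame, one per slot. A link relays, in each slot, the tag (if any) that it received in the relay pair of the preceding slot. Consequently, a tag encoded by a feeder of $v$ in frame $f$ is known to $v$ at the start of frame $f+\delta_v$, where
\[
\delta_v=2+\lceil d_v/q^2\rceil .
\]

Put $\beta=Mq/(2n)$. The epoch lasts $\lceil 1/\beta+6M+n/q^2\rceil$ frames. Since $q^2/\beta=64n$, this is $65n+O(M^3)=O(n)$ slots.

\begin{lemma}\label{lem:tags}
After Epoch~2, each heavy node $v$ knows the tags of all nodes in $\calT_v$.
\end{lemma}

\begin{proof}
Let $V_v(f)$ be the number of nodes of $\calT_v$ whose tags $v$ has not encoded in frames $1,\dots,f$. Put $\Delta_v=\sum_{u\in J_v}\delta_u$ and $\lambda(z)=\max\{0,1-\beta z\}$. We prove by induction on $f\ge0$, for all heavy $v$ at once, that
\begin{equation}\label{eq:V}
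V_v(f)\le s_v\,\lambda(f-\Delta_v).
\end{equation}
This is trivial for $f\le\Delta_v$, so let $f>\Delta_v$. If $v$ encodes its full quota of $a_vq/2\ge\beta s_v$ tags in frame $f$, then
\[
V_v(f)\le s_v\bigl(\lambda(f-1-\Delta_v)-\beta\bigr)\le s_v\,\lambda(f-\Delta_v).
\]
Otherwise, $v$ has now encoded every tag that it knew at the start of frame $f$. By (P), each remaining tag comes from the subtree of a feeder $u$. Moreover, $u$ did not encode it in the first $f-\delta_v$ frames. Since $\delta_v+\Delta_u\le\Delta_v$ and $\lambda$ is non-increasing,
\[
V_v(f)\le\sum_{u\in F_v}V_u(f-\delta_v)
\le\sum_{u\in F_v}s_u\,\lambda(f-\delta_v-\Delta_u)
\le s_v\,\lambda(f-\Delta_v).
\]
This proves~\eqref{eq:V}. By~\eqref{eq:J} we have $\Delta_v\le 3|J_v|+n/q^2\le6M+n/q^2$. So the right-hand side of~\eqref{eq:V} is $0$ at the end of the epoch.
\end{proof}

\subsection{Epoch 3: Passes over the Grid}

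Arrange the labels in a fixed $\sqrt n\times\sqrt n$ grid. This epoch consists of $12$ \emph{passes}. A pass has $2n$ slots, numbered $1,\dots,2n$, and each slot is associated with a label. The slots are divided into \emph{blocks} of $\sqrt n$ consecutive slots. The first $\sqrt n$ blocks list the rows of the grid, and the other $\sqrt n$ blocks list its columns. So every label has two slots in each pass.

The only property of this order that we need is the following simple one.

\begin{lemma}\label{lem:grid}
For any set $R$ of $s$ labels, one can choose for each $x\in R$ one of its two slots, $\sigma(x)$, so that any $d$ consecutive slots include at most $\sqrt s\,(d/\sqrt n+2)$ chosen ones.
\end{lemma}

\begin{proof}
Call a row \emph{rich} if it contains more than $\sqrt s$ elements of $R$. There are at most $\sqrt s$ rich rows. Choose the column slot for the labels in rich rows, and the row slot for all other labels. Then each block contains at most $\sqrt s$ chosen slots. Any $d$ consecutive slots meet at most $d/\sqrt n+2$ blocks.
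\end{proof}

A slot now has four steps: two \emph{shipping steps}, numbered $0$ and $1$, followed by a relay pair. A heavy node $v$ \emph{owns} the slots of the labels in $\calT_v$.

\emparagraph{Shipping steps.}
Suppose that $v$ owns the current slot, whose label is $x$, and that $v$ holds a rumor it has not yet shipped in this epoch. Then $v$ \emph{ships} one such rumor, by transmitting it in shipping step $\dist(x,v)\bmod2$. Lemma~\ref{lem:tags} provides the information needed for this rule.

No sibling of $v$ owns this slot. The parent of $v$ does own it, but it can transmit only in the other shipping step. Thus \emph{a shipped rumor is always received}. Also, at most one rumor is shipped to any node in one slot.

\emparagraph{Relay pairs.}
In each slot, a hub relays the rumor (if any) that was shipped to it in the preceding slot. A link relays the rumor (if any) that it received in the relay pair of the preceding slot. Relaying a rumor does not count as shipping it. Consequently, a rumor shipped by a feeder of $v$ in slot $t$ is held by $v$ at the start of slot $t+d_v$.

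\medskip
The \emph{backlog} $U_v$ of a heavy node $v$ is the number of rumors from $\calT_v$ that $v$ has not shipped. It includes the rumors that have not yet reached $v$. The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:pass}
Let $v$ be heavy and let $0\le\varphi\le1$. Suppose that at the start of a pass $U_u\le\varphi s_u$ for all $u\in J_v$. Then at the end of this pass
\[
U_v\le 2\varphi s_v\sqrt{s_v/n}.
\]
\end{lemma}

\begin{proof}
Write $s=s_v$, and choose slots $\sigma(x)$ for the labels of $\calT_v$ as in Lemma~\ref{lem:grid}. This choice is used only in the analysis. For $u\in J_v$ and any integer $t$, define
\[
c_u(t)=|\{x\in\calT_u:\sigma(x)>t\}|,\qquad
w_u=\sqrt s\,\Bigl(\frac{d_u}{\sqrt n}+2\Bigr),\qquad
W_u=\sum_{y\in J_u}w_y .
\]
By Lemma~\ref{lem:grid},
\begin{equation}\label{eq:window}
c_u(t-d_u)\le c_u(t)+w_u .
\end{equation}
Let $U_u(t)$ be the backlog of $u$ after $t$ slots of the pass. We prove by induction on $t=0,1,\dots,2n$, for all $u\in J_v$ at once, that
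\begin{equation}\label{eq:U}
U_u(t)\le\varphi\,\bigl(c_u(t)+W_u\bigr).
\end{equation}
For $t=0$ this follows from the hypothesis, because $c_u(0)=s_u$. For $t\ge1$ there are three cases.

\emph{Case 1: $u$ does not own slot $t$.} Then neither side of~\eqref{eq:U} changes.

\emph{Case 2: $u$ ships a rumor in slot $t$.} The left-hand side drops by $1$, and the right-hand side drops by at most $\varphi\le1$.

\emph{Case 3: $u$ owns slot $t$ but ships nothing.} If $t\le d_u$, then
\[
U_u(t)\le\varphi s_u=\varphi\,c_u(t-d_u),
\]
and~\eqref{eq:window} gives~\eqref{eq:U}. So let $t>d_u$. Node $u$ has shipped every rumor that it held at the start of slot $t$. By (P), each rumor in its backlog comes from the subtree of a feeder $y$. Moreover, $y$ had not shipped it by the end of slot $t-d_u$. The subtrees of the feeders are disjoint subsets of $\calT_u$, so by induction
\begin{align*}
U_u(t)\le\sum_{y\in F_u}U_y(t-d_u)
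&\le\varphi\sum_{y\in F_u}\bigl(c_y(t-d_u)+W_y\bigr)\\
&\le\varphi\,\bigl(c_u(t-d_u)+W_u-w_u\bigr).
\end{align*}
Again~\eqref{eq:window} gives~\eqref{eq:U}.

Since $c_v(2n)=0$, we conclude that $U_v(2n)\le\varphi W_v$. Finally, by~\eqref{eq:J} and since $\sqrt n=M^2$ and $M\ge4$,
\[
W_v\le\sqrt s\,\Bigl(\frac{s}{\sqrt n}+\frac{4Ms}{n}\Bigr)
=s\sqrt{s/n}\,\Bigl(1+\frac4M\Bigr)\le2s\sqrt{s/n}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:backlog}
After Epoch~3, each heavy node $v$ has $U_v\le s_v\,(4s_v/n)^6$.
\end{lemma}

\begin{proof}
Let $\theta_v=\min\{1,2\sqrt{s_v/n}\}$. We show that after $i$ passes $U_v\le\theta_v^{\,i}s_v$ for all heavy $v$. This is trivial if $i=0$ or $\theta_v=1$. For the inductive step, note that $\theta_u\le\theta_v$ for all $u\in J_v$. So Lemma~\ref{lem:pass} applies with $\varphi=\theta_v^{\,i}$, and it gives the bound for $i+1$. Now take $i=12$.
\end{proof}

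\subsection{Epoch 4: Clearing the Backlog}

The last epoch has one stage for each $m=M,M/2,\dots,2$, in this order. The active nodes in stage $m$ are those with $n/m\le s_v<2n/m$. They form one class, and every heavy node other than $r$ is active in exactly one stage. Only active nodes transmit. We maintain the following invariant.
\begin{description}
\item[(I$_m$)] Before stage $m$, all nodes of size less than $n/m$ are done.
\end{description}
Invariant (I$_M$) holds by Lemma~\ref{lem:light}. We now describe stage $m$, which has two parts, and show that (I$_m$) implies (I$_{m/2}$).

\emparagraph{Part 1.}
We execute $4n/m$ relay pairs. In each of them, every active node relays a rumor that it has not yet sent in this part, if it holds one.

If $u$ and its parent are both active, then $u$ is the largest child and the only active child of this parent. So its messages are received. By (I$_m$), for each active $v$, the path formed by the active nodes of $\calT_v$ holds all rumors from $\calT_v$ at the start. By Lemma~\ref{lem:pipe}, after Part~1 node $v$ holds all of them. In particular, every node with an active parent is done.

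\emparagraph{Part 2.}
If $m<128$, the active nodes run $\RR$, after which they are all done.

Suppose that $m\ge128$. The rumors that an active node $v$ shipped in Epoch~3 have reached its parent, so it only needs to send the other $U_v$ rumors. By Lemma~\ref{lem:backlog},
\begin{equation}\label{eq:small}
U_v\le s_v\Bigl(\frac8m\Bigr)^6\le\frac{s_v}{8m^3}.
\end{equation}
Take the sets $C_y$ from Lemma~\ref{lem:KS}, this time with $q=2m$ and $D=3$. The number $q^3=8m^3$ divides $n=M^4$, because $128\le m\le M$ and $m$ and $M$ are powers of $2$. Split $[n]$ into \emph{groups} of $q^3$ consecutive labels, and allot a separate period of $q^2$ steps to each group.

The labels of $\calT_v$ meet at least $s_v/q^3$ groups. By~\eqref{eq:small}, $v$ can therefore assign its unshipped rumors to distinct groups that meet $\calT_v$. In the period of such a group, $v$ takes the smallest label $x$ of $\calT_v$ in the group. It transmits the assigned rumor in the steps indexed by $C_{x\bmod q^3}$.

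Suppose that the parent of $v$ is not active, so that it listens throughout. Node $v$ has at most $m-1$ active siblings, since each of them has size at least $n/m$. Their subtrees are disjoint from $\calT_v$, so within a group they use sets different from that of $v$. Since $q-2(m-1)>0$, each rumor of $v$ is transmitted at least once without a collision. So all active nodes are done, and (I$_{m/2}$) holds.

\medskip
Part~1 takes $8n/m$ steps. Part~2 takes $(n/q^3)\,q^2=n/(2m)$ steps if $m\ge128$, and $n$ steps in each of the at most six other stages. Summing over $m$, Epoch~4 takes $O(n)$ steps.

At the end (I$_1$) holds, which means that all nodes other than $r$ are done. Thus $r$ holds all rumors. Each of the four epochs has a fixed length $O(n)$ known to all nodes, so the proof of Theorem~\ref{thm:main} is complete.

\section{An Optimal Protocol for Large Labels}\label{sec:large}

We now let the labels come from $[N]$ for any $N\ge n$. Let $L(g,N)$ be the minimum length of a strong $g$-selector on $[N]$.

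\begin{theorem}\label{thm:large}
For $4\le n\le N$, the optimal time of deterministic information gathering in $n$-node trees with labels from $[N]$ is $\Theta(L(n-1,N))$, where the implied constants are absolute.
\end{theorem}

We use the following known bounds, valid for $3\le g\le N$. The upper bound is from~\cite{EFF}, and for the lower bound see~\cite{DR,CMS}:
\begin{equation}\label{eq:L}
L(g,N)=O(g^2\log N),\qquad
L(g,N)=\Omega\Bigl(\min\Bigl\{N,\ \frac{g^2\log N}{\log g}\Bigr\}\Bigr).
\end{equation}
Write $L=L(n-1,N)$. If $N$ is polynomial in $n$, then~\eqref{eq:L}, Lemma~\ref{lem:KS} and the trivial bound $L\le N$ give $L=\Theta(\min\{N,n^2\})$. The rest of this section proves Theorem~\ref{thm:large}.

\emparagraph{Lower bound.}
This is the usual argument for stars. Given a protocol with running time $T$, let $S_i$ be the set of labels that transmit in step $i$ when they have received nothing. The leaves of a star receive nothing, and they can carry any $n-1$ labels. Each leaf must at some step be the only one to transmit. So $S_1,\dots,S_T$ is a strong $(n-1)$-selector, and $T\ge L$.

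\emparagraph{Upper bound.}
If $N\le n^2$, then $L=\Omega(N)$ by~\eqref{eq:L}, while Theorem~\ref{thm:main} with padding gives time $O(N)$. So assume that $N>n^2$. Then~\eqref{eq:L} gives $L=\Omega(n^{3/2}\log N)$. Fix a strong $(n-1)$-selector $\barQ=(Q_1,\dots,Q_L)$. We run two protocols one after the other. The first succeeds if $\calT$ is a star, and the second succeeds if it is not.

\emparagraph{Stars.}
There is a sequence of $O(n\log N)$ subsets of $[N]$ with the following property: for each $n$-element set $A\subseteq[N]$ and each $a\in A$, one of the subsets meets $A$ in a single label different from $a$. Indeed, a random set that contains each label independently with probability $1/n$ does this for a given pair $(A,a)$ with probability $(1-1/n)^n\ge1/4$. There are at most $N^{n+1}$ pairs, so the union bound applies.

All nodes transmit dummy messages according to this sequence. Then the nodes that have heard nothing run $\barQ$, each sending its own rumor. In a star these nodes are exactly the leaves, so $r$ receives all rumors. This takes time $O(L)$.

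\emparagraph{Other trees.}
Now a node and its children together have at most $n-1$ labels. Let $k\ge2$ be a power of $2$ with $k=\Theta(n^{1/4})$, so that there are $O(1)$ layers. Let $\barS$ be a strong $k$-selector of length $O(k^2\log N)$. We run the protocol of Section~\ref{sec:light} with a stage for every layer. The root recognizes itself from $s_r=n$ and is never active in these stages. Two changes are needed.

First, wherever the nodes transmitted one at a time, they now run $\barQ$. Each parent still hears all its participating children.

Second, we replace $\RR$ by $L$ steps. In step $i$, each active node that holds some $\rho_x$ with $x\in Q_i$ transmits one such rumor. For each $x\ne r$ there is an $i$ such that $x$ is the only non-root node in $Q_i$. In that step exactly the active holders of $\rho_x$ transmit, and they all send $\rho_x$. This is what happens in step $x$ of $\RR$.

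So the proofs of Lemmas~\ref{lem:pre} and~\ref{lem:light} still apply, and all non-root nodes end up done. We use $O(1)$ procedures of length $L$, $O(n)$ runs of $\barS$, and $O(n)$ further steps. The total time is $O(L+n^{3/2}\log N)=O(L)$, which completes the proof of Theorem~\ref{thm:large}.

\end{document}
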